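\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}\newcommand{\fnb}{\bar{\mathfrak n}}
\newcommand{\fl}{\mathfrak l}\newcommand{\fk}{\mathfrak k}
\newcommand{\fd}{\mathfrak d}\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}\newcommand{\fu}{\mathfrak u}
\newcommand{\fI}{\mathfrak i}\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\ad}{\mathrm{ad}}
\newcommand{\str}{\mathrm{str}}

\title{Bosonic and Fermionic T-duality of Yang-Baxter Deformed $AdS_5\times S^5$ and Scattering Amplitudes in Twisted Super Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

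\begin{abstract}
He and Shu showed that four bosonic and eight fermionic T-dualities map the gravity dual of Moyal non-commutative super Yang-Mills theory to $AdS_5\times S^5$ with a constant B-field. We extend this duality to Yang-Baxter deformations, homogeneous or not, that break the dualized isometries. The duality is classical and exact in the fermions, and the dual is a Yang-Baxter model with an explicit R-matrix. After complexification it covers every TsT deformation and every bosonic unimodular deformation. Dipole and Lie-algebraic twists are dual to undeformed $AdS_5\times S^5$ with a closed B-field. The $\beta$-deformation and the supergravity $\eta$-deformation are self-dual, and for the latter the duality is equivalent to four ordinary bosonic T-dualities. As an application, we express the strong coupling gluon amplitudes of Lie-algebraic Poincar\'e twists through twisted null polygon Wilson loops.
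\end{abstract}

\tableofcontents

\section{Introduction}

At strong coupling, a planar gluon amplitude of ${\cal N}=4$ super Yang-Mills theory (SYM) is computed by a minimal surface ending on a null polygon \cite{AM}. The reason is that the $AdS_5\times S^5$ superstring is mapped to itself by T-duality along four translations and eight supercharges \cite{BM,BRTW}. An algebraic treatment of this self-duality was given in \cite{DO}. The same superstring has a large family of integrable Yang-Baxter (YB) deformations \cite{Klimcik,DMV,KMY}. The homogeneous ones include all TsT transformations \cite{OvT}, such as the gravity duals of non-commutative SYM \cite{HIMR} and of $\beta$-deformed SYM \cite{LM}. They are conjectured to describe twist non-commutative gauge theories \cite{vT}, whose actions were constructed in \cite{MvT,BoM}. The best known inhomogeneous one is the $\eta$-deformation \cite{DMV,ABF,HS}.

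Little is known about the fate of the T-duality under these deformations. Bosonic T-duality was applied to amplitudes in TsT deformed theories in \cite{OTY} and to the Moyal case in \cite{Sever}. He and Shu \cite{HeShu} added the fermionic step in the Moyal case and obtained $AdS_5\times S^5$ with a constant B-field. They asked whether other TsT backgrounds behave similarly. The obstacle is that a generic deformation breaks some of the translations or supercharges, so the Buscher procedure is not available.

Other dualities of YB models are known. A homogeneous model is a non-abelian T-dual of $AdS_5\times S^5$ along the subalgebra that carries its R-matrix \cite{HT}, and Poisson-Lie duals of $\eta$-models were studied in \cite{HS17}. These are not deformations of the duality of \cite{BM,BRTW}, which is the one that turns momenta into the edges of a polygon.

In this paper we construct such a deformation. Write the superconformal algebra as $\fnb\oplus\fl\oplus\fn$, where $\fn$ contains the directions to be dualized. Let $R$ solve the classical Yang-Baxter equation with constant $-c^2$ and act as $c$ on $\fn$. We show that the model defined by $R$ is dual along $\fn$ to the model defined by
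\begin{equation}\label{main}
\tilde R=R_\fl\ \text{ on }\fl,\qquad \tilde R=c\ \text{ on }\fnb,\qquad \tilde R=-c\ \text{ on }\fn ,
\end{equation}
where $R_\fl$ is the $\fl$-$\fl$ block of $R$. We use the formulation of Poisson-Lie duality due to Klim\v c\'ik and \v Severa \cite{KS}. The new ingredient is an isomorphism between two reductions of the Drinfeld double which preserves the equations of motion of the superstring. It plays the role of the spectral parameter dependent automorphism of \cite{BRTW,DO}.

In sec.~\ref{sec:dual} we derive (\ref{main}). In sec.~\ref{sec:bg} we work out the dual backgrounds for three classes of deformations, the first of which contains the result of \cite{HeShu}. Sec.~\ref{sec:amp} applies the duality to scattering amplitudes, and sec.~\ref{sec:con} contains our conclusions. The appendices treat the gauge fixing and give an independent check.

\section{Yang-Baxter deformed $AdS_5\times S^5$ and its T-duality transformation}\label{sec:dual}

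\subsection{The action and the dualized directions}

As is usual for fermionic T-duality, we work over the complex numbers, with $\fg=\mathfrak{psl}(4|4)$. Odd generators carry Grassmann odd coefficients, so the bracket is antisymmetric and the supertrace form $\la\,,\ra$ is symmetric. Let $\Omega$ be the $\mathbb Z_4$ automorphism, and let $\Pi_k$ project on its eigenspace $\fg_k$ with eigenvalue $i^k$. An R-matrix is a skew-symmetric, parity preserving operator on $\fg$ with
\begin{equation}\label{cybe}
[Rx,Ry]-R[x,y]_R=-c^2[x,y],\qquad [x,y]_R=[Rx,y]+[x,Ry].
\end{equation}
The homogeneous case is $c=0$, and the $\eta$-deformation has $c^2=-\eta^2$. We assume $c^2\neq\pm1$. In conformal gauge the deformed Green-Schwarz action is $S_R=T\int d\sigma^+d\sigma^-{\cal L}$, with \cite{DMV,KMY}
\begin{equation}\label{action}
{\cal L}=\la j_+,E(1+R_gE)^{-1}j_-\ra,\qquad E=\Pi_1+2s\,\Pi_2-\Pi_3,\qquad s=\frac1{1+c^2}.
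\end{equation}
Here $j=g^{-1}dg$ and $R_g=\Ad_g^{-1}R\,\Ad_g$. For $R=0$ and $c=0$ this is the Metsaev-Tseytlin action $S_0$.

A splitting $\mathbb C^{4|4}=V_1\oplus V_2$ decomposes a supermatrix into its lower, diagonal and upper blocks,
\begin{equation}
\fg=\fnb\oplus\fl\oplus\fn,\qquad \fp=\fl\oplus\fn,\qquad\bar\fp=\fl\oplus\fnb .
\end{equation}
The subalgebras $\fn$ and $\fnb$ are abelian and dual to each other, and $\fn^\perp=\fp$. We use two splittings.
\begin{itemize}
\item[(I)] $V_1=\mathbb C^{2|0}$. Then $\fn$ is spanned by the four translations and the eight chiral supercharges, as in \cite{HeShu}. The algebra $\fl$ contains the Lorentz generators, the dilatation and $\mathfrak{su}(4)$.
\item[(II)] $V_1=\mathbb C^{2|2}$. Then $\fn$ has dimension $(8|8)$.
\end{itemize}
In both cases $\Omega$ preserves $\fl$ and exchanges $\fn$ with $\fnb$ \cite{BM,DO}. The same is therefore true of the involution
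\begin{equation}
W=\Pi_0-\Pi_1-\Pi_2+\Pi_3 ,
\end{equation}
which equals $\Omega$ on the even part and $i\Omega$ on the odd part, and of its transpose $W^t$.

Our only assumption on the deformation is
\begin{equation}\label{comp}
Rx=cx\qquad\text{for all }x\in\fn .
\end{equation}
By skew-symmetry it implies $(R+c)\fg\subset\fp$. Thus $R$ preserves $\fn$ and $\fp$, and it induces a solution $R_\fl$ of (\ref{cybe}) on $\fl=\fp/\fn$. As in \cite{BM,BRTW}, we use local Lorentz symmetry and $\kappa$-symmetry to place $g$ in the group ${\cal P}$ with Lie algebra $\fp$. Appendix \ref{app:gauge} shows that this gauge remains available after the deformation.

For $c=0$, condition (\ref{comp}) says that $R\in\Lambda^2\fp$. In case (I) this includes every twist of the Poincar\'e algebra extended by the dilatation and $\mathfrak{su}(4)$. More generally, let $R$ be bosonic with solvable image. By Lie's theorem the image preserves a two-plane in the spinor representation of the conformal algebra. Hence (\ref{comp}) holds after a constant complex rotation of $g$. This covers all abelian R-matrices, that is, all TsT deformations. It also covers all bosonic unimodular R-matrices, whose image is always solvable \cite{LiM,BW}.

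\subsection{Equations of motion on the reduced double}

Define the one-forms $J$, $Y$ and $\lambda$ by
\begin{equation}\label{JY}
Y_-=EJ_-,\qquad Y_+=-E^tJ_+,\qquad J=j-R_gY,\qquad\lambda=\Ad_gY .
\end{equation}
We write $\la\alpha\wedge\beta\ra=\la\alpha_+,\beta_-\ra-\la\alpha_-,\beta_+\ra$. Then ${\cal L}=\frac12\la j\wedge Y\ra$, and the Virasoro constraints are $\la\Pi_2J_\pm,\Pi_2J_\pm\ra=0$. Under $\delta g=\chi g$ we have $\delta j=\Ad_g^{-1}d\chi$ and $\delta R_g=\Ad_g^{-1}[R,\ad_\chi]\Ad_g$, so
\begin{equation}\label{var}
\delta{\cal L}=\la d\chi\wedge\lambda\ra+\la\chi,[\lambda_+,\lambda_-]_R\ra .
\end{equation}
In our gauge $\chi\in\fp$, and the equations of motion are
\begin{equation}\label{eom}
\partial_+\lambda_--\partial_-\lambda_+-[\lambda_+,\lambda_-]_R\ \in\ \fn .
\end{equation}

Consider the double $\fg\oplus\ep\fg$ with $\ep^2=c^2$. Its invariant form is
\begin{equation}
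\lla u+\ep v,u'+\ep v'\rra=\la u,v'\ra+\la v,u'\ra .
\end{equation}
Equation (\ref{cybe}) is equivalent to
\begin{equation}\label{sub}
[(\ep-R)x,(\ep-R)y]=-(\ep-R)[x,y]_R ,
\end{equation}
so $(\ep-R)\fg$ is a maximal isotropic subalgebra. By (\ref{comp}) it contains $\fI=(\ep-c)\fn$. The orthogonal complement of $\fI$ is the subalgebra $\fI^\perp=\{u+\ep v:\ u-cv\in\fp\}$, in which $\fI$ is an ideal. We call the quotient the reduced double,
\begin{equation}\label{double}
\fd=\fI^\perp/\fI=\fl\oplus\ep\fl\oplus\fn\oplus(\ep+c)\fnb,\qquad \ep x=cx\ \text{ for }x\in\fn .
\end{equation}
It is the direct sum of the isotropic subalgebras $\fp$ and $\fk=(\ep-R)\fg/\fI$. Let ${\cal D}$ and ${\cal K}$ be the local groups of $\fd$ and $\fk$.

By (\ref{sub}), equation (\ref{eom}) states that $(\ep-R)\lambda$ is a flat $\fk$-valued connection. We can therefore write it as $k^{-1}dk$ with $k\in{\cal K}$. The product $\ell=kg\in{\cal D}$ then obeys
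\begin{equation}
\ell^{-1}d\ell=j+(\ep-R_g)Y=J+\ep Y\pmod{\fI}.
\end{equation}
Using (\ref{JY}), we find
\begin{equation}\label{Eeq}
\ell^{-1}\partial_\pm\ell\in{\cal E}_\pm ,
\end{equation}
where ${\cal E}_-$ and ${\cal E}_+$ are the images in $\fd$ of $(1+\ep E)\fg\cap\fI^\perp$ and $(1-\ep E^t)\fg\cap\fI^\perp$.

Conversely, suppose that $\ell=kg$ solves (\ref{Eeq}). Lift $\ell^{-1}\partial_-\ell$ to $(1+\ep E)J_-$ and $\ell^{-1}\partial_+\ell$ to $(1-\ep E^t)J_+$. The lifts differ from $j_\pm$ by elements of $(\ep-R_g)\fg$, because this space contains $\fI$. This gives back (\ref{JY}), and the flatness of $k^{-1}dk$ gives back (\ref{eom}). Hence solutions $g$ correspond one-to-one to solutions $\ell$ of (\ref{Eeq}), modulo constant left multiplication by ${\cal K}$. The Virasoro constraints become $\lla\ell^{-1}\partial_\pm\ell,\ell^{-1}\partial_\pm\ell\rra=0$.

\subsection{Bosonic and fermionic T-duality transformation}

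We first compute ${\cal E}_\pm$. Since $E$ preserves $\fl$ and $\fn\oplus\fnb$, these two parts can be treated separately. For $J\in\fn\oplus\fnb$, put $y=(1-cE)J$. Then
\begin{equation}\label{lift}
(1+\ep E)J=y+(\ep+c)\frac{E}{1-cE}\,y ,
\end{equation}
which lies in $\fI^\perp$ exactly when $y\in\fn$. From (\ref{action}),
\begin{equation}\label{cayley}
\frac E{1-cE}=\frac{1-W}{(1-c)^2}\quad\text{(even part)},\qquad
\frac E{1-cE}=\frac{c-W}{1-c^2}\quad\text{(odd part)} .
\end{equation}
In $\fd$ we have $(\ep+c)y=2cy$. For even and for odd $y$, (\ref{lift}) therefore becomes
\begin{equation}
\frac{(1+c^2)y-(\ep+c)Wy}{(1-c)^2}\qquad\text{and}\qquad\frac{(1+c^2)y-(\ep+c)Wy}{1-c^2}.
\end{equation}
The numerators are identical. This is the key point, and it relies on the value $2s$ of the coefficient of $\Pi_2$ in (\ref{action}).

For ${\cal E}_+$ we set $y=(1+cE^t)J$, so that $(1-\ep E^t)J=y-(\ep+c)E^t(1+cE^t)^{-1}y$. We then use (\ref{cayley}) with $c\to-c$ and $W\to W^t$. Altogether,
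\begin{align}
{\cal E}_-&=(1+\ep E)\fl\ \oplus\ \{\,y-s(\ep+c)Wy:\ y\in\fn\,\},\nonumber\\
{\cal E}_+&=(1-\ep E^t)\fl\ \oplus\ \{\,y+s(\ep+c)W^ty:\ y\in\fn\,\}.\label{Epm}
\end{align}

Now consider the operator $\tilde R$ of (\ref{main}). It is skew-symmetric, and
\begin{equation}
(\ep-\tilde R)\fg=(\ep-R_\fl)\fl\oplus(\ep-c)\fnb\oplus(\ep+c)\fn .
\end{equation}
This is a subalgebra because $(\ep-c)(\ep+c)=0$, so $\tilde R$ solves (\ref{cybe}). It also satisfies (\ref{comp}) with $\fnb$ in place of $\fn$. Everything above thus applies to $S_{\tilde R}$ in the opposite gauge $\tilde g\in\bar{\cal P}$. Its reduced double $\bar\fd$ and its subspaces $\bar{\cal E}_\pm$ are given by (\ref{double}) and (\ref{Epm}) with $\fn$ and $\fnb$ exchanged.

Define $\Psi:\fd\to\bar\fd$ to be the identity on $\fl\oplus\ep\fl$, and set
\begin{equation}\label{Psi}
\Psi(x)=s(\ep+c)x,\qquad\Psi\big((\ep+c)\bar x\big)=s^{-1}\bar x,\qquad x\in\fn,\ \ \bar x\in\fnb .
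\end{equation}
In both algebras $\ep$ acts as $c$ on the last two summands, so $\Psi$ commutes with the action of $\fl\oplus\ep\fl$. The only other non-zero bracket is $[x,(\ep+c)\bar x]=(\ep+c)[x,\bar x]$, and the only other pairing is $\lla x,(\ep+c)\bar x\rra=\la x,\bar x\ra$. Both are preserved, so $\Psi$ is an isometric isomorphism. Since $W^2=(W^t)^2=1$, we also have
\begin{align}
\Psi\big(y-s(\ep+c)Wy\big)&=-\big(\bar y-s(\ep+c)W\bar y\big),&\bar y&=Wy,\nonumber\\
\Psi\big(y+s(\ep+c)W^ty\big)&=\bar y+s(\ep+c)W^t\bar y,&\bar y&=W^ty .
\end{align}
Hence $\Psi({\cal E}_\pm)=\bar{\cal E}_\pm$. After identifying the two doubles by $\Psi$, both models are described by the same equation (\ref{Eeq}) with the same Virasoro constraints. Their fields are related by the two factorizations
\begin{equation}\label{map}
\ell=k\,g=\tilde k\,\tilde g,\qquad \tilde k\in\tilde{\cal K},\qquad\tilde\fk=(\ep-R_\fl)\fl\oplus\fn .
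\end{equation}

Finally we compare the actions. On a solution, ${\cal L}=\frac12\lla dg\,g^{-1}\wedge k^{-1}dk\rra$, and likewise for the dual model. Therefore
\begin{equation}\label{F}
S_R[g]-S_{\tilde R}[\tilde g]=T\!\int{\cal F},\qquad
{\cal F}=\tfrac12\lla dg\,g^{-1}\wedge k^{-1}dk\rra-\tfrac12\lla d\tilde g\,\tilde g^{-1}\wedge\tilde k^{-1}d\tilde k\rra .
\end{equation}
Regard ${\cal F}$ as a two-form on ${\cal D}$. All four subgroups in (\ref{map}) are isotropic. By the Polyakov-Wiegmann identity, the exterior derivatives of the two terms are then the same multiple of the Cartan three-form of $\ell$. Thus $d{\cal F}=0$.

We have obtained our main result. \emph{Let $R$ satisfy (\ref{cybe}) and (\ref{comp}). Wherever both factorizations exist and both actions are non-singular, (\ref{map}) maps solutions of $S_R$ to solutions of $S_{\tilde R}$ and back, uniquely up to the integration constant in $k$ or $\tilde k$. The map is exact in the fermions and preserves the Virasoro constraints. The two actions differ by a boundary term.}

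This is a duality along $\fn$ in the following precise sense. Let $\fk_0=(\ep-R)\fl$, which is the part of $\fk$ orthogonal to $\fn$. Then
\begin{equation}
\tilde\fk=\fk_0\oplus\fn,\qquad\fk\cap\tilde\fk=\fk_0 .
\end{equation}
Hence $\tilde g$ depends only on $g$ and on the class of $k$ in ${\cal K}_0\backslash{\cal K}$. In case (I) this class consists of four bosonic and eight fermionic potentials, just as in the undeformed theory.

\section{The dual backgrounds}\label{sec:bg}

\subsection{Deformations dual to $AdS_5\times S^5$ with a closed B-field}\label{sec:flat}

Take splitting (I) with $c=0$ and $R_\fl=0$, so that $\tilde R=0$. The bosonic R-matrices of this type are
\begin{equation}
R\ \propto\ \tfrac12\Theta^{\mu\nu}P_\mu\wedge P_\nu+P_\mu\wedge\xi^\mu ,
\end{equation}
where each $\xi^\mu$ is a combination of Lorentz, dilatation and $\mathfrak{su}(4)$ generators. They include the Moyal, dipole and Lie-algebraic twists. For this class we can perform the duality off shell and keep track of the boundary terms.

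Such an $R$, bosonic or not, is fixed by its values on $\fnb$. We write
\begin{equation}
Ra=-\xi(a)-\theta(a),\qquad \xi(a)\in\fl,\quad\theta(a)\in\fn,\qquad\Theta(a,a')=\la a,\theta(a')\ra ,
\end{equation}
and put $[a,a']_\fm=[\xi(a),a']+[a,\xi(a')]$. Insert $a,a'\in\fnb$ in (\ref{cybe}). Its $\fl$ component, and its $\fn$ component paired with $a''$, give
\begin{equation}
[\xi(a),\xi(a')]=\xi([a,a']_\fm),\qquad\Theta([a,a']_\fm,a'')+\text{cyclic}=0 .
\end{equation}
Thus $\fm=\{a+\xi(a)\}$ is a $(4|8)$-dimensional subalgebra of $\bar\fp$, and $\Theta$ is a two-cocycle on it. The first relation is the familiar link between R-matrices and left-symmetric algebras \cite{Bai}. We denote the group of $\fm$ by ${\cal M}$.

The action (\ref{action}) follows from the first-order Lagrangian
\begin{equation}
{\cal L}=\la J_+,EJ_-\ra+\la(j-J)\wedge Y\ra+\la Y_+,R_gY_-\ra ,
\end{equation}
whose equations for $J$ and $Y$ are (\ref{JY}). The $\fn$ component of $Y$ imposes $J\in\fp$. We then parametrize
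\begin{equation}
g=e^Xb,\qquad J=\Ad_b^{-1}(v+db\,b^{-1}+A),\qquad\lambda=a+\mu\pmod\fn ,
\end{equation}
with $X,v\in\fn$, $a\in\fnb$, $A,\mu\in\fl$, and $b$ in the group of $\fl$. This gives
\begin{equation}
{\cal L}=\la J_+,EJ_-\ra+\la(dX-v)\wedge a\ra+\la A\wedge[X,a]\ra+\la(\xi(a)-A)\wedge\mu\ra-\Theta(a_+,a_-).
\end{equation}

The field $\mu$ imposes $A=\xi(a)$. With $v'=\Ad_b^{-1}v$ and $a'=\Ad_b^{-1}a$, the terms containing $v$ are $-\la v'_+,Wv'_-\ra-\la v'\wedge a'\ra$. Eliminating $v$ leaves $-\la a'_+,Wa'_-\ra=\la a'_+,Ea'_-\ra$. We introduce ${\cal A}=a+\xi(a)\in\fm$ and ${\cal J}=b^{-1}(d+{\cal A})b$, and obtain
\begin{equation}\label{gauged}
{\cal L}=\la{\cal J}_+,E{\cal J}_-\ra-\Theta(a_+,a_-)-\la X,F\ra+\partial_+\la X,a_-\ra-\partial_-\la X,a_+\ra ,
\end{equation}
where $F=\partial_+{\cal A}_--\partial_-{\cal A}_++[{\cal A}_+,{\cal A}_-]$.

The original coordinates $X$ are now Lagrange multipliers. They impose $F=0$, so ${\cal A}=m^{-1}dm$ with $m\in{\cal M}$. Then ${\cal J}=\tilde g^{-1}d\tilde g$ for $\tilde g=mb\in\bar{\cal P}$. We write $m=e^{\tilde X}\Lambda(\tilde X)$, with $\tilde X\in\fnb$ and $\Lambda$ in the group of $\fl$, and use $\tilde X$ as the dual coordinates. Up to the total derivative in (\ref{gauged}), the dual action is
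\begin{equation}\label{dualB}
S_0[\tilde g]+T\!\int\tilde B,\qquad\tilde B=-\tfrac12\Theta(a\wedge a),\qquad a=\Lambda^{-1}d\tilde X\,\Lambda .
\end{equation}
The two-form $\tilde B$ is closed because $\Theta$ is a cocycle. \emph{The dual background is undeformed $AdS_5\times S^5$, with its constant dilaton and five-form flux, together with the closed B-field (\ref{dualB}).}

To compare with \cite{HeShu}, let $\xi$ be Lorentz valued and drop the fermions. Eliminating $a$ from (\ref{gauged}), instead of $X$, gives the original background along the four $x$ directions,
\begin{equation}
(G+B)^{-1}=z^2\eta-\pi(x),\qquad\pi(a,a')=\Theta(a,a')+\la x,[a,a']_\fm\ra .
\end{equation}
Here $z$ is the radial coordinate, $\eta$ is the Minkowski metric and $\pi$ is the non-commutativity. For $\xi=0$ and $\Theta^{12}=\gamma$ we get $G_{11}=G_{22}=z^2/(z^4+\gamma^2)$, $B_{12}=\gamma/(z^4+\gamma^2)$ and $\tilde B=-\gamma\,d\tilde x^1\wedge d\tilde x^2$. These are the initial and final backgrounds of \cite{HeShu}.

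The deformed background solves the supergravity equations if $R$ is unimodular, that is, if $\str(R\,\ad_x)=0$ for all $x$ \cite{BW}. This condition has a geometric meaning in the dual. For $x\in\fp$ it holds automatically, since $R\,\ad_x$ is nilpotent. For $x=a\in\fnb$, the diagonal blocks on $\fl$ and $\fn$ contribute equally, and
\begin{equation}\label{unimod}
\str(R\,\ad_a)=-2\,\str_{\fnb}\big(a'\mapsto[a,\xi(a')]\big).
\end{equation}

Let $R$ be real, bosonic and unimodular, and consider the affine action of the bosonic group ${\cal M}_0\subset{\cal M}$ on the dual Minkowski space. We follow an argument known for left-symmetric algebras \cite{Helm}. The orbit of $\tilde x$ is open if the polynomial
\begin{equation}
\Delta(\tilde x)=\det\big(a\mapsto a+[\xi(a),\tilde x]\big)
\end{equation}
is non-zero. Under $m\in{\cal M}_0$, this polynomial is multiplied by $\det\Lambda/\det\Ad_m$. The derivative of this character is $-\mathrm{tr}(a'\mapsto[a,\xi(a')])$, which vanishes by (\ref{unimod}). So $\Delta=1$ on the open orbit of the origin, and hence everywhere. All orbits are then open, and ${\cal M}_0$ acts simply transitively on the simply connected space $\mathbb R^{1,3}$. For these supergravity backgrounds, the dual coordinates therefore cover the whole Poincar\'e patch.

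\subsection{$\beta$-deformation and Lorentz twists}

Next let $c=0$ and $R\in\Lambda^2\fl$. Then $\tilde R=R$, so \emph{the deformed superstring is self-dual}. This class contains the real $\beta$-deformation, its three-parameter extension \cite{LM}, and the Lorentz twist $M_{01}\wedge M_{23}$. The $\beta$-deformation breaks six of the eight dualized supercharges, and the Lorentz twist breaks all four translations.

For a TsT deformation of this type, the map (\ref{map}) can be solved explicitly. Put $g=e^Xb$, $\lambda=a+\mu$ as before, and $k=k_0e^{\ep\tilde X}$ with $k_0\in{\cal K}_0$. The equation for $k$ gives $d\tilde X-[R\mu,\tilde X]=a$. In ${\cal D}$ we have
\begin{equation}
e^{\ep\tilde X}e^X=e^Xe^{\ep u}e^{\ep\tilde X},\qquad u=[\tilde X,X].
\end{equation}
For abelian $R$ the group ${\cal K}_0$ consists of the elements $e^{\ep u}e^{-Ru}$ with $u\in\fl$. Hence $k_0e^Xe^{\ep u}e^{-Ru}\in\tilde{\cal K}$, and
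\begin{equation}
\tilde g=e^{R[\tilde X,X]}\,e^{\tilde X}\,b .
\end{equation}
For the $\beta$-deformation the four bosonic T-dualities are the ordinary ones. The fermionic ones are covariantized by the flat connection $-R\mu$. They are followed by an R-symmetry rotation whose angles are bilinear in the original and dual fermions.

\subsection{$\eta$-deformation}\label{sec:eta}

Let $c\ne0$, and order a basis $e_1,\dots,e_8$ of $\mathbb C^{4|4}$. The Drinfeld-Jimbo R-matrix equals $c$ on the strictly upper triangular matrices $\fu_+$, equals $-c$ on the strictly lower triangular matrices $\fu_-$, and vanishes on the Cartan subalgebra $\fh$. Condition (\ref{comp}) holds if $V_1$ is spanned by the first basis vectors. Then $\tilde R$ is the Drinfeld-Jimbo R-matrix for the ordering with these vectors moved to the end. With splitting (I), for example, the model of the distinguished Dynkin diagram, with parities $BBBBFFFF$, is dual to the model with parities $BBFFFFBB$.

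The supergravity $\eta$-deformation has alternating parities, so that all simple roots are fermionic \cite{HS}. We take splitting (II) with $V_1=\mathrm{span}(e_1,\dots,e_4)$. The permutation $w:e_i\leftrightarrow e_{i+4}$ is an even group element, and $\tilde R=\Ad_wR\,\Ad_w^{-1}$. Therefore $S_{\tilde R}[\tilde g]=S_R[w\tilde g]$, and \emph{this model is self-dual at the same value of $\eta$}.

In this case the duality can be simplified further. Evaluating at $\ep=-c$ (modulo $\fn$) and at $\ep=c$ identifies $\fd$ with $\fl\oplus\fg$. Under this identification $h\in\fh$ becomes $(h,h)$, $\ep h$ becomes $(-ch,ch)$, and
\begin{align}
\fk&=(\fu_+\cap\fl,0)\oplus(0,\fu_-)\oplus\ep\fh,\nonumber\\
\tilde\fk&=(\fu_+\cap\fl,0)\oplus\big(0,(\fu_-\cap\fl)\oplus\fn\big)\oplus\ep\fh .
\end{align}
Let $\fh_\pm$ be the eigenspaces of $\Ad_w$ in $\fh$. The space $\fh_-$ consists of the matrices $\mathrm{diag}(h,-h)$. It has two directions in $AdS_5$ and two in $S^5$. With $\fk_1=(\fu_+\cap\fl,0)\oplus(0,\fu_-)\oplus\ep\fh_+$, we find
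\begin{equation}\label{weyl}
\fk=\fk_1\oplus\ep\fh_-,\qquad\fk'\equiv\Ad_{(1,w)}\tilde\fk=\fk_1\oplus\fh_- .
\end{equation}
Constant left multiplication preserves (\ref{Eeq}). Multiplication by $(1,w)$ is thus a change of coordinates between the target spaces $\tilde{\cal K}\backslash{\cal D}$ and ${\cal K}'\backslash{\cal D}$.

The directions $\fh_-$ are isometries of the deformed model. Write $g=e^\varphi g_\perp$ and $k=k_1e^{\ep\tilde\varphi}$, with $\varphi,\tilde\varphi\in\fh_-$ and $k_1\in{\cal K}_1$. Then $d\tilde\varphi$ is the $\fh_-$ component of $\lambda$. By (\ref{var}) this is the Hodge dual of the Noether current, so $\tilde\varphi$ is the usual Buscher dual coordinate. Moreover,
\begin{equation}
\ell=(k_1e^\varphi)\,(e^{\ep\tilde\varphi}g_\perp),\qquad k_1e^\varphi\in{\cal K}' ,
\end{equation}
so $(\tilde\varphi,g_\perp)$ are coordinates on ${\cal K}'\backslash{\cal D}$. It follows that \emph{four abelian bosonic T-dualities, followed by a complex change of coordinates, map the classical supergravity $\eta$-model to itself}. No fermionic T-duality is needed.

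Related T-duality properties of the deformed $AdS_2\times S^2$ and $AdS_3\times S^3$ solutions were observed in \cite{LRT}. In appendix \ref{app:check} we check our statement on the explicit metric and B-field.

\section{The scattering amplitude in the deformed spacetime}\label{sec:amp}

We return to the real bosonic R-matrices of sec.~\ref{sec:flat}. As in \cite{AM,Sever,HeShu}, we take the amplitude at strong coupling to be given by the saddle point of a disk ending on a regulating D3-brane. At this order the fermions and the polarizations do not contribute.

\subsection{Open string boundary condition under the duality}

On the D3-brane $b=b_0$ is fixed and $X$ is free. We couple $X$ to a boundary momentum density $\varpi$, measured in units of $T$, by adding $-T\oint\la\varpi,X\ra$ to the action. By (\ref{gauged}), the full dependence of the action on $X$ is
\begin{equation}
-T\int_\Sigma\la X,F\ra+T\oint_{\partial\Sigma}\la X,a-\varpi\ra .
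\end{equation}
Eliminating $X$ gives $F=0$ in the bulk and $a=\varpi$ on the boundary, with no remaining boundary term. The dual action is exactly (\ref{dualB}), with the Dirichlet condition
\begin{equation}\label{Dir}
\tilde g\big|_{\partial\Sigma}=m(\sigma)\,b_0,\qquad m^{-1}dm=\varpi+\xi(\varpi).
\end{equation}
This holds for any position of the brane, whereas the polygon in \cite{HeShu} was derived near the horizon. Between vertex operators $\varpi=0$, and the dual string ends on a point of the ${\cal M}_0$-orbit of $b_0$. Since $m$ is single-valued on the disk, the curve (\ref{Dir}) must close. This is the deformed law of momentum conservation.

\subsection{Twisted null polygon Wilson loop}

Let $R$ be unimodular, and let $\xi$ be Lorentz valued. Each vector $p$ is then the translation part of a unique element $m(p)=e^p\Lambda(p)$ of ${\cal M}_0$, and $\Lambda(p)$ is a Lorentz transformation. We represent a gluon of null momentum $p_i$ by the density
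\begin{equation}\label{vertex}
\varpi=\Lambda(tp_i)^{-1}p_i\,dt,\qquad0\le t\le1 ,
\end{equation}
on the $i$-th boundary interval. For $\xi=0$ this is the smeared plane wave that produces the polygon of \cite{AM}. For $\xi\neq0$ it fixes the ordering prescription for the non-commutative plane wave.

On the $i$-th interval, (\ref{Dir}) gives $m=m(p_1)\cdots m(p_{i-1})\,m(tp_i)$. The boundary is therefore a polygon at fixed radial position, with the null edges
\begin{equation}\label{q}
q_i=\Lambda(p_1)\cdots\Lambda(p_{i-1})\,p_i,\qquad\sum_iq_i=0 .
\end{equation}
The closed form $\tilde B$ does not enter the equations of motion. The saddle point is thus the minimal surface of the undeformed theory for this polygon. At leading order in $T$ we obtain
\begin{equation}\label{amp}
A_R(p_1,\dots,p_n)\simeq e^{i\Phi}A_0(q_1,\dots,q_n),\qquad\Phi=T\int\tilde B ,
\end{equation}
where $A_0$ is the Alday-Maldacena amplitude and the integral is over any surface bounded by the polygon. In contrast to the Moyal case, the deformation changes the modulus of the amplitude as well as its phase.

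As an example, take $\xi(a)=\zeta a^3M_{12}$ and $\Theta^{12}=\gamma$. This is a non-abelian R-matrix built from $P_3\wedge M_{12}$ and $P_1\wedge P_2$. Here $\Lambda(\tilde x)$ is a rotation by the angle $\zeta\tilde x^3$, and $\tilde B=-\gamma\,d\tilde x^1\wedge d\tilde x^2$. With $p^\perp=p^1+ip^2$, we find $q_i^{0,3}=p_i^{0,3}$ and
\begin{equation}
q_i^\perp=e^{i\zeta\sum_{j<i}p_j^3}\,p_i^\perp,\qquad
\Phi=-\frac{T\gamma}2\sum_{i<j}\big(q_i^1q_j^2-q_i^2q_j^1\big).
\end{equation}
For $\zeta=0$ this reduces to the phase of \cite{Sever,HeShu}.

In (\ref{amp}) the twist acts only on the external legs. This is the structure given by the planar equivalence theorem of \cite{MvT} in perturbation theory, and the T-duality shows that it persists at strong coupling.

\section{Conclusions and Discussions}\label{sec:con}

The combined bosonic and fermionic T-duality of the $AdS_5\times S^5$ superstring survives every Yang-Baxter deformation that obeys (\ref{comp}), and it acts on the R-matrix by (\ref{main}). This answers the question of \cite{HeShu} for all TsT deformations. When the block $R_\fl$ vanishes, the dual is undeformed and the deformation is stored in a closed B-field and in the momentum group ${\cal M}$. Otherwise the block $R_\fl$ survives in the dual. The $\beta$-deformation and the supergravity $\eta$-deformation are self-dual.

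Our results are classical. Apart from the global statement at the end of sec.~\ref{sec:flat}, they are local in the target space. They also use complex fermionic directions, as in the undeformed theory. Complex bosonic directions are needed as well for the $\eta$-model and for R-matrices that lie in $\Lambda^2\fp$ only after a complex rotation.

Several problems remain open. We have not derived the amplitude for twists with $R_\fl\ne0$, where the dual space is itself deformed. The quantum corrections to the duality have not been studied. It would also be interesting to find the action of the self-duality of sec.~\ref{sec:eta} on the $q$-deformed symmetry charges.

\appendix

\section{Gauge fixing}\label{app:gauge}

Since $\Omega$ exchanges $\fn$ and $\fnb$, every even element of $\fnb$ lies in $\fg_0+\fp$. The even $\fnb$ coordinates can thus be removed by the local Lorentz symmetry.

For the eight odd coordinates we use $\kappa$-symmetry. In our conventions it reads \cite{DMV,KMY,BW}
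\begin{equation}
g^{-1}\delta g=(1+R_g)\rho_1+(1-R_g)\rho_3,\qquad\rho_k\in\fg_k .
\end{equation}
On the Virasoro constraints, $\rho_1$ runs over the eight-dimensional kernel of $\ad_u$ in $\fg_1$, where $u$ is one of the null vectors $\Pi_2J_\pm$. For $g\in{\cal P}$ the operator $R_g$ acts as $-c$ on $\fg/\fp$. The transverse variation generated by $\rho_1$ is therefore $(1-c)\rho_1$ modulo $\fp$.

Suppose that this variation vanishes. Then $\rho_1\in\fp$, and since $\rho_1$ is an eigenvector of $\Omega$, it lies in $\fp\cap\bar\fp=\fl$. Let $u'$ be the component of $u$ in $\fn\oplus\fnb$. The equation $[u,\rho_1]=0$ then implies $[u',\rho_1]=0$. The map $\ad_{u'}:\fg_1\to\fg_3$ is Clifford multiplication followed by a constant invertible matrix, so it is invertible if $\la u',u'\ra\neq0$. In that case $\rho_1=0$.

For generic configurations the eight parameters $\rho_1$ thus shift all eight odd coordinates. The gauge $g\in{\cal P}$ is locally accessible under the same condition as in the undeformed theory. The transformations used contain no derivatives of their parameters, so the equations of the removed fields follow from the remaining ones. The same argument applies to $\bar{\cal P}$.

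\section{A check of the self-duality of the $\eta$-deformation}\label{app:check}

The sphere part of the $\eta$-deformed background is \cite{ABF,HS}
\begin{align}
ds^2&=f(r)\,d\varphi^2+\frac{dr^2}{(1-r^2)(1+\varkappa^2r^2)}
+\frac{r^2}{1+Z}\Big(\frac{du^2}{1-u^2}+(1-u^2)d\varphi_1^2\Big)+r^2u^2d\varphi_2^2,\nonumber\\
B&=\pm\frac{\varkappa r^4u}{1+Z}\,du\wedge d\varphi_1,\qquad f(r)=\frac{1-r^2}{1+\varkappa^2r^2},\qquad Z=\varkappa^2r^4u^2 ,
\end{align}
with $\varkappa=2\eta/(1-\eta^2)$. T-duality along $\varphi$ and $\varphi_2$ inverts $f$ and $r^2u^2$. We then substitute
\begin{equation}\label{inv}
r=\frac i{\varkappa r'},\qquad u=\frac1{u'},
\end{equation}
which gives
\begin{equation}
\frac1{f(r)}=-\varkappa^2f(r'),\qquad\frac1{r^2u^2}=-\varkappa^2r'^2u'^2,\qquad\frac{r^2}{1+Z}=-\frac{r'^2u'^2}{1+Z'} .
\end{equation}
The $dr^2$ term is invariant, and the bracket in the metric is multiplied by $-1/u'^2$. After rescaling the two dual angles by $i\varkappa$, we recover the original metric. The B-field changes only by the closed form $\mp du'\wedge d\varphi_1/(\varkappa u')$. The $AdS_5$ part is an analytic continuation of the sphere part and behaves in the same way. This agrees with sec.~\ref{sec:eta}.

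The dilaton depends on the choice of Dynkin diagram, and it can be tested in the analogous $AdS_2\times S^2$ model. For the all-fermionic diagram it is \cite{HS}
\begin{equation}\label{dil}
e^{-2\phi}\propto\frac{(1-\varkappa^2\rho^2)(1+\varkappa^2r^2)}{1-\varkappa^2(\rho^2-r^2-\rho^2r^2)} .
\end{equation}
T-duality along the two Cartan directions replaces the numerator by $(1+\rho^2)(1-r^2)$. The substitution $r=i/(\varkappa r')$, $\rho=i/(\varkappa\rho')$ then returns (\ref{dil}), multiplied by the constant $-\varkappa^{-2}$.

\begin{thebibliography}{99}
\bibitem{AM} L.~F.~Alday and J.~Maldacena, arXiv:0705.0303.
\bibitem{BM} N.~Berkovits and J.~Maldacena, arXiv:0807.3196.
\bibitem{BRTW} N.~Beisert, R.~Ricci, A.~A.~Tseytlin and M.~Wolf, arXiv:0807.3228.
\bibitem{DO} A.~Dekel and Y.~Oz, arXiv:1101.0400.
\bibitem{Klimcik} C.~Klim\v c\'ik, hep-th/0210095.
\bibitem{DMV} F.~Delduc, M.~Magro and B.~Vicedo, arXiv:1309.5850 and arXiv:1406.6286.
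\bibitem{KMY} I.~Kawaguchi, T.~Matsumoto and K.~Yoshida, arXiv:1401.4855.
\bibitem{OvT} D.~Osten and S.~J.~van Tongeren, arXiv:1608.08504.
\bibitem{HIMR} A.~Hashimoto and N.~Itzhaki, hep-th/9907166; J.~Maldacena and J.~Russo, hep-th/9908134.
\bibitem{LM} O.~Lunin and J.~Maldacena, hep-th/0502086; S.~Frolov, hep-th/0503201.
\bibitem{vT} S.~J.~van Tongeren, arXiv:1506.01023.
\bibitem{MvT} T.~Meier and S.~J.~van Tongeren, arXiv:2305.15470.
\bibitem{BoM} R.~Borsato and T.~Meier, arXiv:2608.04097.
\bibitem{ABF} G.~Arutyunov, R.~Borsato and S.~Frolov, arXiv:1312.3542.
\bibitem{HS} B.~Hoare and F.~K.~Seibold, arXiv:1811.07841.
\bibitem{OTY} Y.~Oz, S.~Theisen and S.~Yankielowicz, arXiv:0712.3491.
\bibitem{Sever} A.~Sever, arXiv:0901.4374.
\bibitem{HeShu} S.~He and H.~Shu, arXiv:1806.02707.
\bibitem{HT} B.~Hoare and A.~A.~Tseytlin, arXiv:1609.02550; R.~Borsato and L.~Wulff, arXiv:1609.09834.
\bibitem{HS17} B.~Hoare and F.~K.~Seibold, arXiv:1709.01448.
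\bibitem{KS} C.~Klim\v c\'ik and P.~\v Severa, hep-th/9502122 and hep-th/9512040.
\bibitem{LiM} A.~Lichnerowicz and A.~Medina, Lett.\ Math.\ Phys.\ {\bf 16} (1988) 225.
\bibitem{BW} R.~Borsato and L.~Wulff, arXiv:1608.03570.
\bibitem{Bai} C.~Bai, J.\ Phys.\ A {\bf 40} (2007) 11073.
\bibitem{Helm} J.~Helmstetter, Ann.\ Inst.\ Fourier {\bf 29} (1979) 17.
\bibitem{LRT} O.~Lunin, R.~Roiban and A.~A.~Tseytlin, arXiv:1411.1066.
\end{thebibliography}

\end{document}
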